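\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{Sharp expansion of the steady states for the random conductance model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Abstract: We study the steady state $Q_\lambda$ of the environment seen from a walk with bias $\lambda$ among iid, uniformly elliptic conductances on $\mathbb Z^d$. Gantert, Guo and Nagel proved that $Q_\lambda f$ has a first order expansion at $\lambda=0$ for local $f$ and $d\ge3$, and left $d\le 2$ open. We show that $Q_\lambda$ has an expansion of order $k$ in total variation if and only if $d>2k$, and we find the exact size of the remainder in every $L^p$ (see Theorem~\ref{density}). For local $f$, the first order expansion also holds when $d=2$, with a next term of order $\lambda^2\log(1/\lambda)$, and it fails when $d=1$ (see Theorem~\ref{local}).

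\section{Introduction}

Let $\mathcal B$ be the set of nearest-neighbor bonds of $\mathbb Z^d$. An \emph{environment} $\omega$ gives each bond $b=(x,y)$ a conductance $\omega_b=\omega(x,y)$. Our standing assumptions on its law $P$ are:
\begin{itemize}
\item[(i)] $\omega\in\Omega:=[\kappa^{-1},\kappa]^{\mathcal B}$ for some $\kappa>1$,
\item[(ii)] the conductances are iid and not almost surely constant.
\end{itemize}
Fix a unit vector $\ell\in\mathbb R^d$. The walk $(X_k)$ with bias $\lambda\ge0$ starts at $0$ and jumps from $x$ to a neighbor $y$ with probability proportional to $\omega^\lambda(x,y)=\omega(x,y)e^{\lambda\ell\cdot(x+y)}$. With $\theta_x$ the shift by $x$, the \emph{environment seen from the particle} is $\bar\omega_k=\theta_{X_k}\omega$. Put
\[
\pi_\lambda=\sum_{|z|=1}\omega(0,z)e^{\lambda\ell\cdot z},\qquad
D=\frac1{\pi_0}\sum_{|z|=1}\omega(0,z)\,\ell\cdot z .
\]
For $\lambda=0$ the chain $(\bar\omega_k)$ is reversible under $dQ_0=\pi_0\,dP/E\pi_0$. For $\lambda>0$ the \emph{steady state} is the almost sure limit $Q_\lambda f=\lim_N N^{-1}\sum_{k\le N}f(\bar\omega_k)$. A function is \emph{local} if it depends on finitely many conductances.

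The main result of \citet[Theorem 2]{GGN} is that, for $d\ge3$ and bounded, continuous, local $f$,
\begin{equation}\label{first}
\lim_{\lambda\to0}\frac{Q_\lambda f-Q_0f}{\lambda}=\Lambda f .
\end{equation}
Here $-\Lambda f$ is the asymptotic covariance of $\sum_k f(\bar\omega_k)$ and $\sum_kD(\bar\omega_k)$ in equilibrium. No rate is given there, and the validity of \eqref{first} for $d\le2$ is left as an open question.

Their definition of $\Lambda f$ requires $f-Q_0f$ to lie in $\mathcal H_{-1}$, the space of functions in $L^2(Q_0)$ whose sums along the chain have finite asymptotic variance. To dispense with this, identify a function $w$ on $\Omega$ with the stationary field $w(x)=w(\theta_x\omega)$, and set
\[
\cL_\lambda v(x)=\sum_{|z|=1}\omega(x,x+z)e^{\lambda\ell\cdot z}\big(v(x+z)-v(x)\big),
\qquad \chi_\mu=(\mu-\cL_0)^{-1}(\pi_0D).
\]
Whenever the limit exists, we define
\begin{equation}\label{Lambda}
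\Lambda f=\lim_{\mu\downarrow0}\operatorname{Cov}_{Q_0}(f,D-2\chi_\mu).
\end{equation}
The two definitions agree when $f-Q_0f\in\mathcal H_{-1}$, see Section~\ref{value}.

Our main result expands the measure itself. Let $n$ be the largest integer strictly smaller than $d/2$, write $\|\cdot\|_p$ for the norm of $L^p=L^p(P)$, and let
\[
\varepsilon_d(\lambda)=\begin{cases}\lambda^{d/2},& d\text{ odd},\\ \lambda^{d/2}\sqrt{\log(1/\lambda)},& d\text{ even}.\end{cases}
\]

\begin{thm}[Expansion of the steady state]\label{density}
Let $d\ge1$. For small $\lambda>0$, the measure $Q_\lambda$ is equivalent to $Q_0$. There are functions $\rho^{(0)}=1,\rho^{(1)},\dots,\rho^{(n)}\in\bigcap_{p<\infty}L^p$ such that
\[
\mathcal R_\lambda:=\frac{dQ_\lambda}{dQ_0}-\sum_{k=0}^n\lambda^k\rho^{(k)}
\]
satisfies, for every $1\le p<\infty$ and all small $\lambda$,
\[
c\,\varepsilon_d(\lambda)\le\|\mathcal R_\lambda\|_p\le C_p\,\varepsilon_d(\lambda)
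\]
with positive constants $c,C_p$. If $d$ is even, then $\mathcal R_\lambda/\varepsilon_d(\lambda)$ converges in law under $P$ to a nondegenerate centered Gaussian variable.
\end{thm}

Since $\lambda^{n+1}\ll\varepsilon_d(\lambda)\ll\lambda^n$, it follows that $Q_\lambda$ has an expansion of order $k$ in total variation, with error $o(\lambda^k)$, if and only if $d>2k$. In particular, $d\ge3$ is exactly the condition under which \eqref{first} holds uniformly over $|f|\le1$. The next theorem decides \eqref{first} in each dimension.

\begin{thm}[First order expansion]\label{local}\
\begin{itemize}
\item[(a)] Let $d\ge3$. For every $f\in L^2$ we have $\Lambda f=Q_0[\rho^{(1)}f]$ and
\[
|Q_\lambda f-Q_0f-\lambda\Lambda f|\le C\|f\|_2\max\{\varepsilon_d(\lambda),\lambda^2\}.
\]
If $f$ is local or $f-Q_0f\in\mathcal H_{-1}$, the left side is $O(\lambda^2)$.
\item[(b)] Let $d=2$. For every local $f\in L^2$, the limit \eqref{Lambda} exists and
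\[
Q_\lambda f=Q_0f+\lambda\Lambda f-\lambda^2\log(1/\lambda)\,\big(\Lambda_2f+o(1)\big),
\]
with $\Lambda_2f$ given by \eqref{Lambda2}. There are bounded continuous local $f$ with $\Lambda_2f\neq0$. If $f-Q_0f\in\mathcal H_{-1}$, local or not, then $Q_\lambda f=Q_0f+\lambda\Lambda f+O(\lambda^2\sqrt{\log(1/\lambda)})$. On the other hand, there is a continuous $f$ on $\Omega$ for which $(Q_\lambda f-Q_0f)/\lambda$ is unbounded.
\item[(c)] Let $d=1$. There is a bounded continuous local $f$ for which the limit in \eqref{first} is positive when $\ell=1$ and zero when $\ell=-1$. As $\Lambda f$ is odd in $\ell$, the identity \eqref{first} fails.
\end{itemize}
\end{thm}

For $d\ge3$, local observables may have expansions beyond those stated here. We do not pursue this.

The closest result besides \citet{GGN} is due to \citet{MP}. For diffusions with finite range of dependence, including $d=2$, they differentiate the steady state on divergences of bounded local fields and their limits, and they identify the derivative with the corrector. This class does not contain general local observables. \citet{BX} obtain an algebraic rate in the Einstein relation for diffusions. For the drift observable they suggest second order errors $\lambda^2$ for $d\ge3$ and $\lambda^2\sqrt{\log(1/\lambda)}$ for $d=2$, which are the bounds we find on $\mathcal H_{-1}$. For ballistic walks with iid transition probabilities, absolute continuity of the steady state is due to \citet{BCR} for $d\ge4$ and to \citet{Per} for $d=2,3$. An expansion of its local marginals in the strength of the disorder is due to \citet{CR}. The threshold $d/2$ is familiar from the existence of stationary higher order correctors, see \citet{Gu}.

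We use no regeneration times. We measure the effect of resampling one conductance through a Green function, in the manner of \citet{GO}, and add up these effects along a martingale, as \citet{BSW} do for the effective conductance. The main difficulty is to control the bonds beyond distance $1/\lambda$, where the bias is not a small perturbation. For this we reveal the bonds in decreasing order of $\ell\cdot b$. Given a forward half-space, the density has bounded conditional mean, uniformly in $\lambda$. (Absolute continuity on forward half-spaces goes back to \citet{RA}.) Together with an energy inequality, this bounds the total contribution of the distant bonds by $\lambda^{d/2}$.

Section~\ref{apriori} lists the results we quote and some a-priori estimates, which are proved in Section~\ref{proofs}. Section~\ref{sec:density} constructs the density and bounds its martingale increments. Section~\ref{sec:green} expands the Green function in $\lambda$. Theorems~\ref{density} and~\ref{local} are proved in Sections~\ref{sec:thm1} and~\ref{sec:thm2}.

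\section{A-priori estimates}\label{apriori}

We take $d\ge2$, except in Section~\ref{sec:d1}, and $\lambda$ small. Put $R=1/\lambda$, and put $g=\log R$ if $d=2$ and $g=1$ if $d\ge3$. Constants $c,C$ may depend on $d$, $\ell$, $P$ and the exponent $p$, but not on $\lambda$, $\mu$ or $\omega$. Unless we say otherwise, bounds in $\|\cdot\|_p$, and the symbols $O(\cdot)$ and $o(\cdot)$ applied to random variables, refer to every $L^p$ with $p<\infty$. Products are estimated by H\"older's inequality.

A bond $b$ has endpoints $b^-$ and $b^+=b^-+e_i$, and is identified with its midpoint. We write $\ell_b=\ell\cdot e_i$ and $\nabla v(b)=v(b^+)-v(b^-)$. The norm $|x|$ is Euclidean, $\br x=1+|x|$, and $B_r(x)$ denotes the sites or bonds within distance $r$ of $x$. A function is \emph{$\lambda$-harmonic} where $\cL_\lambda v=0$. Let $G_{\lambda,\mu}(x,y)$ be the kernel of $(\mu-\cL_\lambda)^{-1}$, and $G_\lambda=G_{\lambda,0}$ for $\lambda>0$. An omitted second argument is $0$.

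Given a finite set $A$ of bonds, $\omega'$ is the environment obtained by independently resampling the conductances in $A$. A prime marks quantities computed in $\omega'$.

\subsection{Results from the literature}

(K1) \emph{Elliptic regularity} \citep{Del97,Del99}. On balls of radius at most $CR$, the conductances $\omega^\lambda$ have bounded ratios. Hence there is $\alpha\in(0,1)$ such that, if $v$ is $\lambda$-harmonic in $B_{2r}$ and $1\le s\le r\le CR$, then
\[
\osc_{B_s}v\le C(s/r)^\alpha\osc_{B_r}v,\qquad
c\|\nabla v\|_{\ell^2(B_{r/2})}\le r^{d/2-1}\osc_{B_r}v\le C\|\nabla v\|_{\ell^2(B_{2r})}.
\]
If $v\geq0$, the Harnack inequality $\max_{B_r}v\le C\min_{B_r}v$ holds. The center is arbitrary, and other fixed ratios of radii are allowed.

\medskip
(K2) \emph{Heat kernel bounds} \citep{SZ,Del99}. For every $\omega$, the kernel $p_t$ of $e^{t\cL_0}$ satisfies
\[
p_t(x,0)\le C(\br x+\sqrt t)^{-d},\qquad |p_t(x,0)-p_t(y,0)|\le C|x-y|^\alpha t^{-(d+\alpha)/2}\quad(t\ge1).
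\]
Thus $G_0(x)=\int_0^\infty(p_t(x,0)-\mathbf 1_{d=2}\,p_t(0,0))\,dt$ is well defined, and its oscillation on $\{r\le\br x\le4r\}$ is at most $Cr^{2-d}$. Moreover,
\[
K_b(x):=\lim_{\mu\downarrow0}\nabla G_{0,\mu}(\cdot,x)(b)
\]
exists uniformly in $\omega$ and is bounded. It satisfies $K_b(0)=\nabla G_0(b)$ and $-\cL_0K_b=\delta_{b^+}-\delta_{b^-}$.

\medskip
(K3) \emph{Annealed Green function bounds} \citep[Theorem 1 and Lemma 1]{MO}:
\[
\|K_b(x)\|_p\le C\br{b-x}^{1-d},\qquad\|\nabla K_b(e)\|_p\le C\br{b-e}^{-d}.
\]

(K4) \emph{Homogenization} \citep[see][]{Bis}. Equip the stationary $L^2$ bond fields with the scalar product $\sum_iE[(\omega uv)(0,e_i)]$. Let $\Pi$ be the orthogonal projection onto the fields $u$ for which $\omega u$ is divergence free. Its kernel is the closure of the gradients of stationary $L^2$ functions. Applied to the field $b\mapsto\ell_b$, it gives $\Pi\ell=\nabla\psi$. Here $\psi=\ell\cdot\Psi$, and $\Psi:\mathbb Z^d\to\mathbb R^d$ is $0$-harmonic with $\Psi(0)=0$. We have $\nabla\chi_\mu\to\nabla\psi-\ell$ in $L^2$, and
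\[
E\nabla\Psi(0,e_i)=e_i,\qquad E[(\omega\nabla\Psi)(0,e_i)]=a\,e_i,
\]
where $a>0$ is the effective conductance. All moments of $\nabla\Psi$ are finite \citep{GO}. Almost surely, $\max_{B_r(0)}|\Psi(x)-x|=o(r)$ \citep{BoD}, and \citep{BaD}
\[
\sup_x\big|t^{d/2}p_t(x,0)-(4\pi a)^{-d/2}e^{-|x|^2/(4at)}\big|\to0\qquad(t\to\infty).
\]

\subsection{Estimates at the scale of the bias}

Let $\bar v(e)$ be the average of $v$ over the endpoints of $e$. If $\eta$ has finite support and equals $1$ at $b^\pm$, then $\nabla v(b)=\sum_e\omega_e\nabla K_b\nabla(\eta v)$. The product rule $\nabla(\eta v)=\bar\eta\nabla v+\bar v\nabla\eta$ turns this into
\begin{equation}\label{rep}
\nabla v(b)=\sum_x\eta K_b\,(-\cL_0v)+\sum_e\omega_e\nabla\eta\,\big(\bar v\,\nabla K_b-\bar K_b\nabla v\big).
\end{equation}

\begin{lem}[Deterministic bounds on the Green function]\label{green}
For every $\omega$:
\begin{itemize}
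\item[(a)] $G_\lambda(x)\le C\lambda^{d-2}\min\{1,e^{-\lambda\ell\cdot x-c\lambda|x|}\}$ for $|x|\ge R/2$;
\item[(b)] $G_\lambda(x)\ge c\lambda^{d-2}$ for $|x|\le R$;
\item[(c)] $\osc_{r\le\br x\le4r}G_\lambda\le Cr^{2-d}$ for $1\le r\le4R$, and $G_\lambda\le Cg$.
\end{itemize}
For fixed $\lambda$ and $x$, $G_{\lambda,\mu}(x)\uparrow G_\lambda(x)$ uniformly in $\omega$ as $\mu\downarrow0$.
\end{lem}

\begin{lem}[Lipschitz estimate]\label{lip}
Let $\lambda\ge0$ and $1\le r\le R$, where $R=\infty$ if $\lambda=0$. Let $Y_{b,r}$ be the smallest number such that $|\nabla v(b)|\le Y_{b,r}\,r^{-1}\osc_{B_r(b)}v$ for all $v$ that are $\lambda$-harmonic in $B_r(b)$. Then $\|Y_{b,r}\|_p\le C$.
\end{lem}

Note that $Y_{b,r}$ depends only on the bonds touching $B_r(b)$. Lemmas~\ref{green}(c) and~\ref{lip} give
\begin{equation}\label{gradG}
\|\nabla G_\lambda(b)\|_p\le C\br b^{1-d}\qquad(|b|\le4R).
\end{equation}

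\begin{lem}[Gradients of stationary solutions]\label{log}
Let $w$ be a stationary function and $u$ a stationary bond field, both with all moments, such that $\omega(u-\nabla w)$ is divergence free. Then for $N\ge2$,
\[
\|\nabla w\|_p\le C\log N\,\|u\|_{2p}+CN^{-1}\|w\|_{2p}.
\]
\end{lem}

\begin{lem}[Effect of resampling]\label{resample}\
\begin{itemize}
\item[(a)] If $A$ has diameter at most $R$ and $\mu\ge0$, then $\|\nabla G'_{\lambda,\mu}\|_{\ell^2(A)}\le C\|\nabla G_{\lambda,\mu}\|_{\ell^2(A)}$.
\item[(b)] $\chi_\mu(x)-\chi'_\mu(x)=-\sum_{b\in A}(\omega_b-\omega_b')(\ell_b+\nabla\chi_\mu'(b))\nabla G_{0,\mu}(\cdot,x)(b)$.
\item[(c)] If $A=\{b\}$, then $\nabla\Psi(b)=\gamma\nabla\Psi'(b)$ for a random scalar $\gamma\ge\kappa^{-2}$. If also $\ell_b\ne0$, then $q_b:=E[(\omega_b-\omega_b')^2\nabla\psi(b)\nabla\psi'(b)]>0$.
\end{itemize}
\end{lem}

Let $\bar G$ be the fundamental solution of $-a\Delta$ in $\mathbb R^d$, and let $\bar H_0$ be its gradient.

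\begin{lem}[Two-scale expansion]\label{twoscale}
As $|b-x|\to\infty$,
\[
K_b(x)=\bar H_0(b-x)\cdot\nabla\Psi(b)+o(|b-x|^{1-d}).
\]
\end{lem}

\section{The density of the steady state}\label{sec:density}

\subsection{A martingale decomposition}

Order the bonds by the value of $\ell\cdot b$, breaking ties lexicographically. This total order $\prec$ is translation invariant. Let $\cF_b=\sigma(\omega_e:e\succeq b)$ and
\[
\Delta_bF=E[F-F'\mid\cF_b],\qquad\text{where }A=\{b\}.
\]
The $\Delta_b$ are mutually orthogonal projections of $L^2$, and $F-EF=\sum_b\Delta_bF$. Indeed, this is a telescoping sum for local $F$, and local functions are dense.

Finitely many variables $F_b$ with $F_b=\Delta_bF_b$, listed in decreasing order, are martingale differences. So Burkholder's inequality and the dual form of Doob's inequality \citep{Bur} give, for $p\ge1$ and arbitrary random $w_b\ge0$,
\begin{gather}
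\Big\|\sum_bF_b\Big\|_{2p}^2\le C\Big\|\sum_bF_b^2\Big\|_p\le C\sum_b\|F_b\|_{2p}^2,\label{burk}\\
\Big\|\sum_bE[w_b\mid\cF_b]\Big\|_p\le p\,\Big\|\sum_bw_b\Big\|_p.\label{doob}
\end{gather}
Infinite sums are covered by Fatou's lemma.

\subsection{Construction of the density}

For $\mu>0$ put
\[
m_\mu(x)=\mu\sum_yG_{\lambda,\mu}(y,x),\qquad j_\mu(b)=e^{\lambda\ell_b}m_\mu(b^-)-e^{-\lambda\ell_b}m_\mu(b^+).
\]
The field $m_\mu$ is stationary. It is bounded, because $G_{\lambda,\mu}(y,x)$ decays exponentially in $|x-y|$ for $\mu>0$. By stationarity, $Em_\mu=\mu E\sum_yG_{\lambda,\mu}(0,y)=1$. It solves
\begin{equation}\label{adjoint}
\big(\mu+\pi_\lambda(x)\big)m_\mu(x)=\mu+\sum_{|z|=1}\omega(x,x+z)e^{-\lambda\ell\cdot z}m_\mu(x+z).
\end{equation}
Hence neighboring values are comparable for $\mu\le1$, and $|j_\mu(b)|\le Cm_\mu(b^-)$.

\begin{lem}[Resampling, energy and conditional mean]\label{three}
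For $0<\mu\le\mu_0(\lambda)$,
\begin{gather}
m_\mu(x)-m_\mu'(x)=\sum_{b\in A}(\omega_b-\omega_b')\,j'_\mu(b)\,\nabla G_{\lambda,\mu}(\cdot,x)(b),\label{res}\\
\sum_bm_\mu(b^-)\nabla G_{\lambda,\mu}(b)^2\le Cg\,m_\mu(0),\label{en1}\\
\sum_{|b|\ge3R/4}m_\mu(b^-)\nabla G_{\lambda,\mu}(b)^2\le C\lambda^{d-2}m_\mu(0),\label{en2}\\
E[m_\mu(b^-)\mid\cF_b]\le C.\label{cond}
\end{gather}
\end{lem}

\begin{proof}
Write $G=G_{\lambda,\mu}$. For \eqref{res}, multiply the resolvent identity $G-G'=G'(\cL_\lambda-\cL_\lambda')G$ by $\mu$ and sum over the first argument.

Next fix $M>0$. Let $\phi(s)=s-s^2/(2M)$ for $s\le M$ and $\phi(s)=M/2$ for $s\ge M$, and write $\dot\phi$ for its derivative. Let $\Gamma(x)$ be the sum of $\omega(x,x+z)e^{\lambda\ell\cdot z}(G(x+z)-G(x))^2$ over the unit vectors $z$ with $G(x),G(x+z)\le M$. By concavity and $(\mu-\cL_\lambda)G=\delta_0$,
\[
(\mu-\cL_\lambda)\phi(G)\ge\mu\big(\phi(G)-G\dot\phi(G)\big)+\dot\phi(G)\delta_0+\frac{\Gamma}{2M}\ge\frac\Gamma{2M}.
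\]
Apply $\mu(\mu-\cL_\lambda)^{-1}$ and sum over $\mathbb Z^d$. Since $\phi(G)\le G$, this gives $\sum_xm_\mu(x)\Gamma(x)\le2Mm_\mu(0)$. By Lemma~\ref{green}, the choices $M=Cg$ and $M=C\lambda^{d-2}$ yield \eqref{en1} and \eqref{en2}.

For \eqref{cond}, let $x=b^-$ and $S=\{y:\ell\cdot y\ge\ell\cdot x-R\}$. Let $T$ be the hitting time of $S$ by the continuous time walk $(\hat X_t)$ with generator $\cL_\lambda$, and put
\[
\nu(z)=\mu\sum_{y\notin S}E^y_\omega\big[e^{-\mu T};\hat X_T=z\big].
\]
The function $\nu$ is supported on the inner boundary of $S$. It depends only on bonds with an endpoint outside $S$, so it is independent of $\cF_b$. By the strong Markov property, for $x_0\in S$,
\begin{equation}\label{entr}
m_\mu(x_0)=\sum_z\nu(z)G(z,x_0)+\mu\sum_{y\in S}G(y,x_0).
\end{equation}
Take expectations. By Lemma~\ref{green}(b), for $\mu$ small, $\sum_{z\in B_R(x_0)}E\nu(z)\le C\lambda^{2-d}$ for every $x_0\in S$.

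Now use \eqref{entr} with $x_0=x$. For $z$ in the support of $\nu$ we have $|z-x|\ge R-1$ and $\ell\cdot(x-z)\le R$. So Lemma~\ref{green}(a) gives $G(z,x)\le C\lambda^{d-2}e^{-c\lambda|z-x|}$. The conditional expectation of the first sum is therefore at most
\[
C\lambda^{d-2}\sum_ze^{-c\lambda|z-x|}E\nu(z)\le C.
\]
By Lemma~\ref{green}(a),(c), the second term is at most $\mu C(\lambda)$, which is less than $1$ for small $\mu$.
\end{proof}

Exchange $\omega$ and $\omega'$ in \eqref{res} and apply Lemma~\ref{resample}(a) with $A=\{b\}$. This gives
\begin{equation}\label{incr}
|\Delta_bm_\mu|\le CE\big[\,|j_\mu(b)\nabla G_{\lambda,\mu}(b)|\ \big|\ \cF_b\big].
\end{equation}
Suppose that $|j_\mu(b)|\le\tau m_\mu(b^-)$ for all $b$, with a constant $\tau$. The conditional Cauchy--Schwarz inequality and \eqref{cond} then give
\[
(\Delta_bm_\mu)^2\le C\tau^2E\big[m_\mu(b^-)\nabla G_{\lambda,\mu}(b)^2\mid\cF_b\big].
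\]
By \eqref{burk}, \eqref{doob} and \eqref{en1},
\begin{equation}\label{buckle}
\|m_\mu-1\|_{2p}^2\le C\tau^2g\,\|m_\mu\|_p.
\end{equation}
We may take $\tau=C$. Starting from $\|m_\mu\|_1=1$ and doubling $p$, we see that every moment of $m_\mu$ is bounded as $\mu\downarrow0$.

Let $m$ be a weak $L^2$ limit point of $m_\mu$, and let $j$ be the corresponding limit of $j_\mu$. Then $m\ge0$, $Em=1$, and \eqref{adjoint} holds with $\mu=0$. This says that $\pi_\lambda m\,dP$ is invariant for $(\bar\omega_k)$. For an elliptic walk in an ergodic environment, an absolutely continuous invariant probability measure is equivalent to $P$ and makes the chain ergodic \citep[Theorem 1.2]{BS}. The ergodic theorem therefore identifies the steady state:
\begin{equation}\label{rho}
\frac{dQ_\lambda}{dQ_0}=\frac{\varphi_\lambda m}{Q_0[\varphi_\lambda m]},\qquad\varphi_\lambda:=\frac{\pi_\lambda}{\pi_0}=1+\lambda D+O(\lambda^2).
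\end{equation}
The statements of Lemma~\ref{three} are linear in $m_\mu$, and their coefficients converge uniformly. They pass to the weak limit, after restricting \eqref{en1} and \eqref{en2} to finite sums. Hence \eqref{res}--\eqref{cond}, \eqref{incr} and \eqref{buckle} hold for $m$, $j$ and $G_\lambda$.

\subsection{Moment estimates of the increments}

Equation \eqref{adjoint} with $\mu=0$ has two further readings. First, $\omega j$ is divergence free. Second, $h(x)=e^{-2\lambda\ell\cdot x}m(x)$ is positive and $\lambda$-harmonic, with $j(b)=-e^{2\lambda\ell\cdot b}\nabla h(b)$. By (K1), the values of $m$ within distance $CR$ are comparable, and $|j(b)|\le C\lambda^\alpha m(b^-)$. So \eqref{buckle} holds with $\tau^2g\le C$, and $\|m\|_p\le C$ uniformly in $\lambda$. By Lemma~\ref{lip},
\begin{equation}\label{jY}
|j(b)|\le C\lambda Y_b\,m(b^-),\qquad Y_b:=Y_{b,R/8}.
\end{equation}

\begin{prop}[Contribution of the distant bonds]\label{far}
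We have
\[
\Big\|\sum_{|b|>R}\Delta_bm\Big\|_p\le C\lambda^{d/2}\qquad\text{and}\qquad\|m-1\|_p\le C\lambda\sqrt g.
\]
\end{prop}

\begin{proof}
Fix $|b|>R$, let $A$ be the set of bonds in $B_{R/4}(b)$, and put
\[
w_b=m(b^-)\,R^{-d}\|\nabla G_\lambda\|^2_{\ell^2(A)}.
\]
We claim that resampling $A$ changes $m(b^-)$ and $w_b$ by bounded factors only. Choose a site $x$ with $2R\le|x-b|\le3R$. By (K1) and Lemma~\ref{green}(a),
\[
\|j\|_{\ell^2(A)}\le CR^{d/2-1}m(x),\qquad\|\nabla G_\lambda'(\cdot,x)\|_{\ell^2(A)}\le CR^{d/2-1}\lambda^{d-2}.
\]
So \eqref{res}, with $\omega$ and $\omega'$ exchanged, gives $m'(x)\le Cm(x)$. The claim follows by symmetry, Harnack's inequality and Lemma~\ref{resample}(a).

Let $\tilde m_b$ and $\tilde w_b$ be the averages of $m(b^-)$ and $w_b$ over the conductances in $A$. By the claim, they are comparable to $m(b^-)$ and $w_b$. By \eqref{jY}, Lemma~\ref{lip} and (K1),
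\[
|j(b)\nabla G_\lambda(b)|\le C\lambda Y_b^2\,(\tilde m_b\tilde w_b)^{1/2}.
\]
Here $Y_b$ depends only on the conductances in $A$, while $\tilde m_b$ and $\tilde w_b$ depend only on the others. Thus the conditional expectation in \eqref{incr} factorizes. By the Cauchy--Schwarz inequality and \eqref{cond},
\[
(\Delta_bm)^2\le C\lambda^2V_b\beta_b,\qquad V_b=E[Y_b^2\mid\cF_b]^2,\quad\beta_b=E[\tilde w_b\mid\cF_b],
\]
and $V_b$ is independent of $\beta_b$.

All remaining sums run over $|b|>R$. By Harnack's inequality and \eqref{en2}, $\sum w_b\le C\lambda^{d-2}m(0)$. So \eqref{doob} gives $\|\sum\beta_b\|_p\le C\lambda^{d-2}$. By independence, also $E\sum V_b^{2p}\beta_b\le C\lambda^{d-2}$. H\"older's inequality, applied first to the sum and then to the expectation, yields
\[
\Big\|\sum V_b\beta_b\Big\|_p\le\Big(E\sum V_b^{2p}\beta_b\Big)^{1/(2p)}\Big\|\sum\beta_b\Big\|_{2p}^{1-1/(2p)}\le C\lambda^{d-2}.
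\]
With \eqref{burk}, this proves the first assertion. For $|b|\le R$, the bounds \eqref{incr}, \eqref{jY} and \eqref{gradG} give $\|\Delta_bm\|_p\le C\lambda\br b^{1-d}$. The second assertion now follows from \eqref{burk}.
\end{proof}

\section{An expansion of the Green function}\label{sec:green}

Extend bond fields antisymmetrically to oriented bonds, and put
\[
\mathcal M_sH(x)=\frac1{s!}\sum_{|z|=1}\omega(x,x+z)(\ell\cdot z)^sH(x,x+z).
\]
Then $(\cL_\lambda-\cL_0)v=\sum_{s\ge1}\lambda^s\mathcal M_s\nabla v$. We will use the elementary bound
\begin{equation}\label{conv}
\sum_x\br{b-x}^{1-d}\br x^{t-d}\le C\br b^{t+1-d}\qquad(0<t<d-1).
\end{equation}
For $|b|\le R$, the part of this sum with $|x|>R-1$ is at most $CR^{t+1-d}$. Define
\[
H_0(b)=K_b(0),\qquad H_i(b)=\sum_xK_b(x)\sum_{s=1}^i\mathcal M_sH_{i-s}(x)\quad(1\le i\le d-2).
\]
By (K3), \eqref{conv} and induction, the series converge and $\|H_i(b)\|_p\le C\br b^{1-d+i}$.

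\begin{lem}[Expansion in the bias]\label{dyson}
For $0\le k\le d-2$ and $|b|\le R$,
\[
\Big\|\nabla G_\lambda(b)-\sum_{i=0}^k\lambda^iH_i(b)\Big\|_p\le C(\lambda\br b)^{k+1/2}\br b^{1-d}.
\]
\end{lem}

\begin{proof}
We have $-\cL_0G_\lambda=\delta_0+(\cL_\lambda-\cL_0)G_\lambda$. Apply \eqref{rep} to $G_\lambda$, with $\eta=1$ on $B_{2R}(0)$, $\eta=0$ outside $B_{3R}(0)$ and $|\nabla\eta|\le C/R$. By (K3), \eqref{gradG} and Lemma~\ref{green}(a), the second sum in \eqref{rep} is $O(R^{1-d})$. So is the part of the first sum with $|x|>R-1$. Hence
\begin{equation}\label{inteq}
\nabla G_\lambda(b)=H_0(b)+\sum_{|x|\le R-1}K_b(x)\sum_{s\ge1}\lambda^s\mathcal M_s\nabla G_\lambda(x)+O(R^{1-d}).
\end{equation}
We argue by induction on $k$. For $k=-1$, with an empty sum, the assertion follows from \eqref{gradG}. The assertion for $k-1$ shows that the inner sum in \eqref{inteq} equals
\[
\sum_{i=1}^k\lambda^i\sum_{s=1}^i\mathcal M_sH_{i-s}(x)+O\big(\lambda^{k+1/2}\br x^{k+1/2-d}\big).
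\]
By \eqref{conv} with $t=k+1/2$, the error term contributes the required amount. Extending the main terms to all $x$ costs $O(R^{1-d})$. Finally, $R^{1-d}\le C(\lambda\br b)^{k+1/2}\br b^{1-d}$ because $k+1/2\le d-1$.
\end{proof}

For $1\le i\le d-2$, define $\bar H_i=\bar H_0*(2a\,\ell\cdot\bar H_{i-1})$ on $\mathbb R^d$. This vector field is smooth away from $0$ and homogeneous of degree $1-d+i$. Its Fourier transform at $y$ is a nonzero multiple of $y\,(\ell\cdot y)^i|y|^{-2i-2}$. In particular, for $0\le i\le d-2$,
\begin{equation}\label{nonzero}
w\cdot\bar H_i\not\equiv0\qquad\text{for every vector }w\ne0.
\end{equation}

\begin{lem}[Asymptotics of the coefficients]\label{asym}
For $0\le i\le d-2$, as $|b|\to\infty$,
\[
H_i(b)=\bar H_i(b)\cdot\nabla\Psi(b)+o(|b|^{1-d+i}).
\]
If $d=2$ and $b$ is fixed, then as $\lambda\to0$,
\begin{equation}\label{d2green}
\nabla G_\lambda(b)=K_b(0)-\frac{\lambda\log R}{2\pi a}\nabla\psi(b)+o(\lambda\log R).
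\end{equation}
\end{lem}

\begin{proof}
The case $i=0$ is Lemma~\ref{twoscale}. Let $\zeta=\mathcal M_1\nabla\Psi$. This is a stationary field, and $E\zeta=2a\ell$ by (K4). In the definition of $H_i$, the terms with $s\ge2$ contribute $O(|b|^{i-d})$. By Lemma~\ref{twoscale} and induction,
\[
H_i(b)=\nabla\Psi(b)\cdot\sum_{x\ne0}\bar H_0(b-x)\,\big(\bar H_{i-1}(x)\cdot\zeta(x)\big)+o(|b|^{1-d+i}).
\]
For fixed $\epsilon>0$, the regions $|x|\le\epsilon|b|$, $|x-b|\le\epsilon|b|$ and $|x|\ge|b|/\epsilon$ contribute $O(\epsilon|b|^{1-d+i})$. Elsewhere the deterministic weights vary on the scale $|b|$. The $L^p$ ergodic theorem, applied on cubes whose side is a small multiple of $|b|$, allows us to replace $\zeta$ by its mean. What remains is a Riemann sum for $\bar H_i(b)$.

Let $d=2$. Inserting Lemma~\ref{dyson} with $k=0$ into \eqref{inteq}, we get
\[
\nabla G_\lambda(b)-K_b(0)=\lambda\sum_{|x|\le R-1}K_b(x)\mathcal M_1H_0(x)+O(\lambda).
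\]
We apply the preceding argument on each dyadic annulus. Since $\bar H_0(x)=-x/(2\pi a|x|^2)$, the sum equals, up to $o(\log R)$,
\[
\nabla\Psi(b)\cdot\int_{1\le|x|\le R}\bar H_0(-x)\,\big(2a\,\ell\cdot\bar H_0(x)\big)\,dx=-\frac{\log R}{2\pi a}\,\ell\cdot\nabla\Psi(b).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{density}}\label{sec:thm1}

We say that a family $(F_\lambda)$ \emph{expands to order $k$} if there are $F^{(0)},\dots,F^{(k)}\in\bigcap_pL^p$ such that, for each $p$ and some $\delta=\delta(p)>0$,
\[
\Big\|F_\lambda-\sum_{i\le k}\lambda^iF^{(i)}\Big\|_p=O(\lambda^{k+\delta}).
\]
By Proposition~\ref{far}, $m$ expands to order $0$.

\subsection{The current gains one order}

Put
\[
u(b)=j(b)+\nabla m(b)=(e^{\lambda\ell_b}-1)m(b^-)+(1-e^{-\lambda\ell_b})m(b^+).
\]
Since $\omega j$ is divergence free, $j=\Pi u$ and $\nabla m=u-\Pi u$. Proposition~\ref{far} therefore gives
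\begin{equation}\label{jfirst}
\|j-2\lambda\nabla\psi\|_2+\|\nabla m+2\lambda(\nabla\psi-\ell)\|_2\le C\|u-2\lambda\ell\|_2\le C\lambda^2\sqrt g.
\end{equation}

\begin{lem}\label{gain}
If $m$ expands to order $k$, then $j$ expands to order $k+1$, with $j^{(0)}=0$ and $j^{(1)}=2\nabla\psi$.
\end{lem}

\begin{proof}
The field $u$ expands to order $k+1$, with $u^{(0)}=0$ and $u^{(1)}=2\ell$. Put $j^{(i)}=\Pi u^{(i)}$ and
\[
J_\lambda=\lambda^{-k-1}\Big(j-\sum_{i\le k}\lambda^ij^{(i)}\Big).
\]
Then $\|J_\lambda-j^{(k+1)}\|_2\le C\lambda^\delta$. Comparing coefficients in $j=u-\nabla m$, we find $j^{(i)}=u^{(i)}-\nabla m^{(i)}$ for $i\le k$. So these fields have all moments, and
\[
\lambda^{k+1}J_\lambda=\Big(u-\sum_{i\le k}\lambda^iu^{(i)}\Big)-\nabla\Big(m-\sum_{i\le k}\lambda^im^{(i)}\Big).
\]
As $\omega J_\lambda$ is divergence free, Lemma~\ref{log} with $N=R^{k+1}$ gives $\|J_\lambda\|_q\le C\log R$ for every $q$. Interpolating with the $L^2$ bound, we obtain $\|J_\lambda-J_{\lambda/2}\|_p\le C\lambda^{\delta'}$ for some $\delta'=\delta'(p)>0$. Summing over $\lambda,\lambda/2,\lambda/4,\dots$ completes the proof.
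\end{proof}

\subsection{The upper bound}

Suppose that $m$ expands to order $k\le n$, and note that $n\le d-2$. By \eqref{res} with $A=\{b\}$,
\[
\Delta_bm=E\big[(\omega_b-\omega_b')\,j'(b)\nabla G_\lambda(b)\mid\cF_b\big].
\]
We multiply the expansions of Lemmas~\ref{dyson} and~\ref{gain}. For $1\le i\le k+1$ define
\[
c_i(b)=E\Big[(\omega_b-\omega_b')\sum_{s=1}^i(j^{(s)})'(b)\,H_{i-s}(b)\ \Big|\ \cF_b\Big],\qquad\|c_i(b)\|_p\le C\br b^{i-d}.
\]
The discarded terms are of size $\lambda^{k+1+\delta}\br b^{1-d}$, $\lambda^{k+2}\br b^{k+1-d}$ and $\lambda(\lambda\br b)^{k+1/2}\br b^{1-d}$. Hence, for some $\delta=\delta(p)\in(0,1/4]$ and all $|b|\le R$,
\begin{equation}\label{prod}
\Big\|\Delta_bm-\sum_{i=1}^{k+1}\lambda^ic_i(b)\Big\|_p\le C\lambda^{k+1}\br b^{k+1-d}(\lambda\br b)^\delta.
\end{equation}
As Taylor coefficients of $\Delta_bm$, the $c_i(b)$ lie in the closed range of $\Delta_b$. For $i<d/2$, \eqref{burk} shows that $\sum_bc_i(b)$ converges in every $L^p$, and that
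\begin{equation}\label{tail}
\Big\|\lambda^i\sum_{|b|>R}c_i(b)\Big\|_p\le C\lambda^iR^{i-d/2}=C\lambda^{d/2}.
\end{equation}

If $k<n$, then $2(k+1)\le d-1$, so $\sum_b\br b^{2(k+1-d+\delta)}<\infty$. By \eqref{burk}, \eqref{prod}, \eqref{tail} and Proposition~\ref{far},
\[
m-1-\sum_{i=1}^{k+1}\lambda^i\sum_bc_i(b)
\]
has $L^p$ norm at most $C\lambda^{k+1+\delta}+C\lambda^{d/2}$. Thus $m$ expands to order $k+1$. By induction it expands to order $n$, with $m^{(0)}=1$ and $m^{(i)}=\sum_bc_i(b)$.

Let $W=m-\sum_{i\le n}\lambda^im^{(i)}$, so that $EW=0$. The same estimates with $k=n$ give
\begin{equation}\label{W}
\begin{gathered}
\Delta_bW=\lambda^{n+1}\Big(c_{n+1}(b)+O\big(\br b^{n+1-d}(\lambda\br b)^\delta\big)\Big)\quad(|b|\le R),\\
\sum_{|b|>R}\Delta_bW=O(\lambda^{d/2}).
\end{gathered}
\end{equation}
We have $2n+2=d+1$ for odd $d$ and $2n+2=d$ for even $d$. In both cases,
\begin{equation}\label{count}
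\lambda^{2n+2}\sum_{|b|\le R}\br b^{2n+2-2d}\asymp\varepsilon_d(\lambda)^2.
\end{equation}
By \eqref{burk}, $\|W\|_p\le C\varepsilon_d(\lambda)$.

\subsection{The lower bound and the Gaussian limit}

With $A=\{b\}$, define the stationary family of random vectors
\[
\xi_b=2E\big[(\omega_b-\omega_b')\nabla\psi'(b)\nabla\Psi(b)\mid\cF_b\big].
\]
By Lemma~\ref{resample}(c), the product $\nabla\psi'(b)\nabla\Psi(b)$ is symmetric in $\omega$ and $\omega'$. Therefore $\xi_b=\Delta_b\xi_b$, and $\ell\cdot E[\omega_b\xi_b]=q_b$. By Lemma~\ref{asym},
\begin{equation}\label{cn}
c_{n+1}(b)=\bar H_n(b)\cdot\xi_b+o(|b|^{n+1-d}).
\end{equation}
Fix $i$ with $\ell\cdot e_i\ne0$. For bonds $b$ parallel to $e_i$, the vector $w=E[\omega_b\xi_b]$ does not depend on $b$, and it is nonzero since $q_b>0$. By \eqref{nonzero} and homogeneity, for all such bonds in some open cone,
\begin{equation}\label{cone}
\|\bar H_n(b)\cdot\xi_b\|_2\ge\kappa^{-1}|w\cdot\bar H_n(b)|\ge c|b|^{n+1-d}.
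\end{equation}
By \eqref{W} and \eqref{cn}, there are constants $r_0$ and $\epsilon>0$ such that $\|\Delta_bW\|_2\ge c\lambda^{n+1}|b|^{n+1-d}$ for those of these bonds with $r_0\le|b|\le\epsilon R$. Summing the squares as in \eqref{count}, we get $\|W\|_2\ge c\,\varepsilon_d(\lambda)$. Hence also
\[
\|W\|_1\ge\|W\|_2^3\big/\|W\|_4^2\ge c\,\varepsilon_d(\lambda).
\]

Now let $d$ be even, so that $n+1=d/2$. By \eqref{W}, \eqref{cn} and orthogonality,
\[
\frac W{\varepsilon_d(\lambda)}-\frac1{\sqrt{\log R}}\sum_{|b|\le R}\bar H_n(b)\cdot\xi_b\longrightarrow0\qquad\text{in }L^2.
\]
The sum is a sum of martingale differences, and $\bar H_n$ is homogeneous of degree $-d/2$. The ergodic theorem, applied on dyadic annuli, gives
\[
\frac1{\log R}\sum_{|b|\le R}(\bar H_n(b)\cdot\xi_b)^2\longrightarrow\sigma^2:=\sum_{i=1}^d\int_{|y|=1}E\big[(\bar H_n(y)\cdot\xi_{(0,e_i)})^2\big]\,dy
\]
in $L^1$, and $\sigma^2>0$ by \eqref{cone}. Moreover, $\sum_bE[(\bar H_n(b)\cdot\xi_b)^4]<\infty$, so the largest normalized increment tends to $0$ in $L^2$. The martingale central limit theorem \citep[Theorem 3.2]{HH} shows that $W/\varepsilon_d(\lambda)$ converges in law to $\mathcal N(0,\sigma^2)$.

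\subsection{Passing to the discrete time walk}\label{pass}

Since $\Delta_b\pi_0=0$ unless $b$ contains $0$, \eqref{W} gives $Q_0W=O(\lambda^{n+1})$. Write $M_\lambda=m-W$ for the polynomial part of $m$. Then
\[
\varphi_\lambda m=\varphi_\lambda M_\lambda+W+O(\lambda^{n+1}),\qquad Q_0[\varphi_\lambda m]=Q_0[\varphi_\lambda M_\lambda]+O(\lambda^{n+1})=1+O(\lambda).
\]
By \eqref{rho},
\[
\frac{dQ_\lambda}{dQ_0}=\frac{\varphi_\lambda M_\lambda}{Q_0[\varphi_\lambda M_\lambda]}+W+O(\lambda^{n+1}).
\]
The first term is analytic near $\lambda=0$, with values in $L^p$. Let $\rho^{(k)}$ be its Taylor coefficients. Then $\mathcal R_\lambda=W+O(\lambda^{n+1})$. Since $\lambda^{n+1}=o(\varepsilon_d(\lambda))$, the theorem follows for $d\ge2$.

\subsection{Dimension one}\label{sec:d1}

Here the steady state is explicit, see for instance \citet{FS}. By reflection we may take $\ell=1$. Put $r_k=\omega(k,k+1)^{-1}/E[\omega(0,1)^{-1}]$ and
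\begin{equation}\label{m1}
m=2\sinh\lambda\sum_{k\ge0}e^{-(2k+1)\lambda}r_k.
\end{equation}
Then $Em=1$ and $j(k,k+1)=2r_k\sinh\lambda$. So $\omega j$ is constant, and \eqref{rho} holds. The variable $W=m-1$ is a weighted sum of bounded, centered iid variables, with variance of order $\lambda$. By Burkholder's inequality and interpolation, $\|W\|_p\asymp\lambda^{1/2}$. Also $Q_0W=O(\lambda)$. Section~\ref{pass} now applies with $n=0$. \qed

\section{Proof of Theorem~\ref{local}}\label{sec:thm2}

Let $d\ge2$, $f\in L^2$ and $\bar f=f-Q_0f$. By \eqref{rho}, Proposition~\ref{far} and $Q_0[\varphi_\lambda m]=1+O(\lambda)$,
\begin{equation}\label{reduce}
Q_\lambda f-Q_0f=Q_0[\bar fm]+\lambda Q_0[\bar fD]+O(\lambda^2\sqrt g).
\end{equation}

\subsection{Functions in $\mathcal H_{-1}$ and the value of $\Lambda f$}\label{value}

If $\bar f\in\mathcal H_{-1}$, then $|Q_0[\bar fw]|\le C_f\|\nabla w\|_2$ for all $w\in L^2$ \citep{KV}. Since $\nabla\chi_\mu$ converges in $L^2$, the limit $L=\lim_\mu Q_0[\bar f\chi_\mu]$ exists. Taking $w=m+2\lambda\chi_\mu$, letting $\mu\downarrow0$ and using \eqref{jfirst}, we get
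\[
|Q_0[\bar fm]+2\lambda L|\le C_f\lambda^2\sqrt g.
\]
With \eqref{reduce}, this proves the claims on $\mathcal H_{-1}$ in (a) and (b).

Let $\mathsf P$ be the transition operator of the unbiased chain. The asymptotic covariance used by \citet{GGN} equals $2Q_0[\bar f\,(I-\mathsf P)^{-1}D]-Q_0[\bar fD]$. Here $(I-\mathsf P)^{-1}D$ is understood in the completion for the norm $\|\nabla\cdot\|_2$, and its gradient is $\nabla\psi-\ell$. The covariance is therefore $2L-Q_0[\bar fD]$, which is $-\Lambda f$ as defined in \eqref{Lambda}.

For $d\ge3$, \eqref{jfirst} shows that $\chi=-m^{(1)}/2$ has gradient $\nabla\psi-\ell$, so $-\cL_0\chi=\pi_0D$. By ergodicity, $\chi-\chi_\mu=\mu(\mu-\cL_0)^{-1}\chi\to E\chi=0$ in $L^2$. Section~\ref{pass} gives $\rho^{(1)}=D-2\chi-Q_0[D-2\chi]$. Hence $\Lambda f=Q_0[\rho^{(1)}f]$ for all $f\in L^2$, and the inequality in (a) follows from Theorem~\ref{density}.

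\subsection{Local functions}

Let $f$ be local, put $F=\bar f\,dQ_0/dP$, and let $A$ be a finite set of bonds on which $F$ depends. Then $EF=0$, and $F$ is independent of $\omega'$. By \eqref{res},
\[
Q_0[\bar fm]=E[F(m-m')]=\sum_{b\in A}E\big[F(\omega_b-\omega_b')\,j'(b)\nabla G_\lambda(b)\big].
\]
In the same way, Lemma~\ref{resample}(b), (K2) and (K4) give
\[
\lim_{\mu\downarrow0}Q_0[\bar f\chi_\mu]=-\sum_{b\in A}E\big[F(\omega_b-\omega_b')\nabla\psi'(b)K_b(0)\big].
\]
So $\Lambda f$ exists. As $K_b(0)$ is bounded, \eqref{jfirst} and \eqref{reduce} yield
\[
Q_\lambda f-Q_0f-\lambda\Lambda f=\sum_{b\in A}E\Big[F(\omega_b-\omega_b')\,j'(b)\big(\nabla G_\lambda(b)-K_b(0)\big)\Big]+O(\lambda^2\sqrt g).
\]
For $d\ge3$, the sum is $O(\lambda^2)$ by \eqref{jY} and Lemma~\ref{dyson} with $k=1$. This completes (a).

For $d=2$, Lemma~\ref{gain} gives $j'=2\lambda\nabla\psi'+o(\lambda)$. Together with \eqref{d2green}, this proves the expansion in (b), with
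\begin{equation}\label{Lambda2}
\Lambda_2f=\frac1{\pi a}\sum_{b\in A}E\big[F(\omega_b-\omega_b')\nabla\psi(b)\nabla\psi'(b)\big].
\end{equation}
Take $f=(\omega_b-E\omega_b)/\pi_0$ with $\ell_b\ne0$. Then $Q_0f=0$, we may choose $A=\{b\}$, and $\Lambda_2f=q_b/(2\pi aE\pi_0)>0$.

\subsection{Counterexamples}

For $d=2$, Theorem~\ref{density} shows that the total variation norm of $(Q_\lambda-Q_0)/\lambda$ tends to infinity. As $\Omega$ is compact, the uniform boundedness principle on $C(\Omega)$ gives the last claim of (b).

For $d=1$ take $f=r_2$, which is independent of $\pi_\lambda$. If $\ell=1$, then \eqref{rho} and \eqref{m1} give $(Q_\lambda f-Q_0f)/\lambda\to2\operatorname{Var}(r_2)>0$. If $\ell=-1$, then $m$ depends only on bonds to the left of $0$, so $Q_\lambda f=Q_0f$. This proves (c). \qed

\section{Proof of the a-priori estimates}\label{proofs}

Write $\cE(v,w)=\sum_b\omega_b^\lambda\nabla v(b)\nabla w(b)$ and $\cE(v)=\cE(v,v)$.

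\subsection{Proof of Lemma~\ref{green}}

Let $v$ have finite support, put $w=e^{\lambda\ell\cdot x}v$, and choose $i$ with $|\ell_i|\ge d^{-1/2}$. Keeping only the bonds parallel to $e_i$ and using the triangle inequality in $\ell^2$, we get
\begin{equation}\label{poinc}
\cE(v)\ge\kappa^{-1}\big\|e^{-\lambda\ell_i/2}w(\cdot+e_i)-e^{\lambda\ell_i/2}w\big\|_{\ell^2}^2\ge c\lambda^2\sum_xe^{2\lambda\ell\cdot x}v(x)^2.
\end{equation}

(a) Let $u$ be the Green function with pole $0$, killed outside a large finite box. Then $\cE(u,v)=v(0)$ for $v$ supported in the box, and $u\uparrow G_\lambda$ as the box grows. With $s=\min_{B_R(0)}u$, we have $\cE(u\wedge s)\le\cE(u,u\wedge s)=s$. So \eqref{poinc} gives $s\le C\lambda^{d-2}$. The minimum is attained at the boundary of $B_R(0)$. Harnack's inequality on an annulus and the maximum principle then give $u\le C\lambda^{d-2}$ for $|x|\ge R/8$.

For the decay we use Agmon's method. Let $\eta=\eta_0e^{\epsilon\lambda|x|}$, where $\eta_0=0$ on $B_{R/6}(0)$, $\eta_0=1$ outside $B_{R/4}(0)$ and $|\nabla\eta_0|\le C\lambda$. Since $\cE(u,\eta^2u)=0$,
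\[
\cE(\eta u)=\sum_b\omega_b^\lambda u(b^-)u(b^+)\nabla\eta(b)^2\le C\epsilon^2\lambda^2\sum_xe^{2\lambda\ell\cdot x}\eta^2u^2+C\lambda^2R^d\lambda^{2d-4}.
\]
For small $\epsilon$, \eqref{poinc} absorbs the first term, and $\sum_xe^{2\lambda\ell\cdot x}\eta^2u^2\le CR^d\lambda^{2d-4}$. Let the box grow and apply Harnack's inequality on $B_{R/8}(x)$.

(b) Take a cutoff $\eta$ that is $1$ on $B_R(0)$ and $0$ outside $B_{2R}(0)$, with $|\nabla\eta|\le C\lambda$. By the Cauchy--Schwarz inequality and (K1),
\[
1=\cE(G_\lambda,\eta)\le CR^{d-2}\max_{R/2\le|x|\le3R}G_\lambda(x).
\]
Harnack's inequality and the minimum principle give (b).

(c) Let $\hat\omega=\omega^\lambda$ on $B_{20R}(0)$ and $\hat\omega=1$ elsewhere. This environment is uniformly elliptic, so (K2) applies to its Green function $\hat G_0$. The difference $G_\lambda-\hat G_0$ is harmonic for $\hat\omega$ in $B_{18R}(0)$. By (a) and (K2), its oscillation on the boundary of this ball is at most $C\lambda^{d-2}$. By the maximum principle, the same holds inside. This proves the oscillation bound. Summing over dyadic $r$ and using (a) gives $G_\lambda\le Cg$.

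Finally, the resolvent identity and (a),(c) give
\[
0\le G_\lambda(x)-G_{\lambda,\mu}(x)\le\mu\sum_yG_\lambda(x,y)G_\lambda(y,0)\le\mu\,C(\lambda)e^{-\lambda\ell\cdot x}.\qquad\qed
\]

\subsection{Proofs of Lemmas~\ref{lip} and~\ref{log}}

For $s\ge1$, let $I_s=\{e:s/2\le\br{e-b}\le2s\}$ and
\[
Z_s^2=s^d\sum_{e\in I_s}\Big(\nabla K_b(e)^2+s^{-2}K_b(e^-)^2+s^{-2}K_b(e^+)^2\Big).
\]
By (K3), $\|Z_s\|_p\le C$.

For Lemma~\ref{lip} we may assume that $r$ is large, since $Y_{b,r}\le r$. Normalize $v$ so that $|v|\le\osc_{B_r(b)}v\le1$ on $B_r(b)$. By (K1),
\[
\|\nabla v\|_{\ell^2(B_s(b))}\le Cs^{d/2-1}(s/r)^\alpha\qquad(1\le s\le r/2).
\]
Also $|\cL_0v(x)|=|(\cL_\lambda-\cL_0)v(x)|\le C\lambda\sum_{e\ni x}|\nabla v(e)|$ in $B_r(b)$. Apply \eqref{rep} with a cutoff that is $1$ on $B_{r/8}(b)$ and $0$ outside $B_{r/4}(b)$. Use the Cauchy--Schwarz inequality on each dyadic annulus. With $s$ running over powers of $2$, this gives
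\[
|\nabla v(b)|\le C\lambda\sum_{s\le r}(s/r)^\alpha Z_s+\frac Cr\sum_{r/16\le s\le r}Z_s.
\]
The right side does not depend on $v$. Since $\lambda\le1/r$, its $L^p$ norm is at most $C/r$.

For Lemma~\ref{log}, apply \eqref{rep} to $w$ with a cutoff that is $1$ on $B_N(b)$ and $0$ outside $B_{2N}(b)$. The first sum equals $\sum_e\omega_eu\,\nabla(\eta K_b)$. By (K3), its $L^p$ norm is at most $C\log N\|u\|_{2p}$. In the second sum, the part containing $\bar w$ has norm at most $CN^{-1}\|w\|_{2p}$. The part containing $\nabla w$ is at most
\[
CN^{-d/2}(Z_N+Z_{2N})\,\|\nabla w\|_{\ell^2(B_{3N}(b))}.
\]
Testing the equation with $w$ times the square of a cutoff gives
\[
\|\nabla w\|_{\ell^2(B_{3N}(b))}\le C\|u\|_{\ell^2(B_{5N}(b))}+CN^{-1}\|w\|_{\ell^2(B_{5N}(b))},
\]
and stationarity completes the proof. \qed

\subsection{Proof of Lemma~\ref{resample}}

(a) Let $u$ and $u'$ be the versions of $G_{\lambda,\mu}$ and $G'_{\lambda,\mu}$ killed outside a large box, and put $w=u'-u$. Testing both equations with $w$ gives
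\[
\cE'(w)\le\sum_{b\in A}\big(\omega_b^\lambda-(\omega')_b^\lambda\big)\nabla u(b)\nabla w(b).
\]
The weights $e^{2\lambda\ell\cdot b}$ are comparable on $A$. Hence $\|\nabla w\|_{\ell^2(A)}\le C\|\nabla u\|_{\ell^2(A)}$. Let the box grow.

(b) Since $\pi_0D=\cL_0(\ell\cdot x)$, we have $(\mu-\cL_0)(\chi_\mu-\chi_\mu')=(\cL_0-\cL_0')(\ell\cdot x+\chi_\mu')$. Apply the symmetric kernel $G_{0,\mu}$ and sum by parts.

(c) Take the gradient of (b) along $b$ and let $\mu\downarrow0$. For every $\ell$, this gives $\nabla\psi(b)=\gamma\nabla\psi'(b)$ with
\[
\gamma=1-(\omega_b-\omega_b')\nabla K_b(b).
\]
The energy identity for $(\mu-\cL_0)^{-1}(\delta_{b^+}-\delta_{b^-})$ shows, in the limit, that $\nabla K_b(b)\ge\omega_b\nabla K_b(b)^2$. Thus $0\le\nabla K_b(b)\le1/\omega_b$, and $\gamma\ge\min\{1,\omega_b'/\omega_b\}\ge\kappa^{-2}$. It follows that
\[
q_b\ge\kappa^{-2}E\big[(\omega_b-\omega_b')^2\nabla\psi'(b)^2\big]\ge\kappa^{-2}\operatorname{Var}(\omega_b)\,\ell_b^2,
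\]
because $\omega_b$ is independent of $\omega'$ and $E\nabla\psi'(b)=\ell_b$. \qed

\subsection{Proof of Lemma~\ref{twoscale}}

By stationarity we may take $x=0$. Consider sites $y,y'$ with $r\le|y|,|y'|\le4r$, and write
\[
G_0(y)-G_0(y')=\int_0^\infty\big(p_t(y,0)-p_t(y',0)\big)\,dt.
\]
By (K2), the times outside $[\epsilon r^2,r^2/\epsilon]$ contribute at most $C\epsilon^{\alpha/2}r^{2-d}$. On this interval we use the local limit theorem in (K4). It follows that, almost surely, the oscillation of $G_0-\bar G$ on the annulus is $o(r^{2-d})$.

Fix $\epsilon\in(0,1/4)$. For large $|b|$, the function $v=G_0-\bar H_0(b)\cdot\Psi$ is $0$-harmonic in $B_{\epsilon|b|}(b)$. We combine the last paragraph with Taylor's formula for $\bar G$ and the sublinearity of $\Psi(y)-y$. The oscillation of $v$ on this ball is then at most $(C\epsilon^2+o(1))|b|^{2-d}$, almost surely. By Lemma~\ref{lip},
\[
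|b|^{d-1}|\nabla v(b)|\le Y_{b,\epsilon|b|}\,\big(C\epsilon+o(1)/\epsilon\big).
\]
As $\epsilon$ is arbitrary, the left side tends to $0$ in probability. It is bounded in every $L^p$ by (K3) and (K4), so it tends to $0$ in every $L^p$. \qed

\end{document}
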